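\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\newtheorem{conj}{Conjecture}
\newtheorem{theorem}[conj]{Theorem}
\newtheorem{corol}[conj]{Corollary}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\phitilde}{\widetilde{\varphi}}
\newcommand{\Stilde}{\widetilde{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}

\newcommand{\para}[1]{\refstepcounter{theo}\par\vspace{0.2cm}\noindent
\textbf{\thetheo~#1}}
\newenvironment{pf}[1][Proof.]{\par\noindent\textbf{#1} }
{\hfill$\Box$\par\medskip}

\title{Reducible curves and self-rational maps of $K3$ surfaces}
\author{Claude}
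\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Introduction}

\para{Notations.}
The ground field is $\C$. A $K3$ surface of genus $g\geqslant 2$ is a
$K3$ surface $S$ together with an ample indivisible class $L$ such that
$L^2=2g-2$. For $n\geqslant 1$, the integer
$$ p_a(n)=1+n^2(g-1) $$
is both the dimension of $|nL|$ and the arithmetic genus of its members.
A curve is \emph{nodal} if it is reduced and all its singular points are
ordinary double points. It may be reducible.

Given a dominant rational map $\varphi:S\dashrightarrow S$, we choose a
composition of point blow-ups $\tau:\Stilde\to S$ such that
$\phitilde=\varphi\circ\tau$ is a morphism. On divisors we set
$\varphi_*=\phitilde_*\tau^*$ and $\varphi^*=\tau_*\phitilde^*$. When
$\Pic(S)=\Z L$, the \emph{algebraic degree} of $\varphi$ is the integer
$l$ such that $\varphi^*L=lL$.

We fix $g$, and denote by $\M$ a dense open subset of the moduli space of
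$K3$ surfaces of genus $g$ which carries a universal family
$(S_m,L_m)_{m\in\M}$. It is irreducible. A property holds for
\emph{generic} $m$ if it holds outside a countable union of proper closed
subvarieties. The equality $\Pic(S_m)=\Z L_m$ is such a property.

\para{Self-rational maps.}
This note gives a short proof of the main theorem of Dedieu's article
\cite{dedieu}. That theorem connects two conjectures. The first one says
that the self-maps carried by elliptic and Kummer surfaces have no
counterpart on a generic surface.

\begin{conj}\label{endom}
For generic $m\in\M$, the surface $S_m$ has no dominant self-rational map
of algebraic degree $l\geqslant 2$.
\end{conj}

A proof, by a long analysis of a degeneration to a union of two rational
surfaces, is given in Chen's preprint \cite{chenself}. See also the
preprint of Karzhemanov and Konovalov \cite{kk}, and the report
\cite{report}, where the question is raised again.
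Conjecture~\ref{endom} makes the hypothesis of Dedieu's theorem void, but
to argue in that way is to replace the theorem by a much harder one. We
use none of these works.

\para{Severi varieties.}
Let $V_{n,h}(S)\subset|nL|$ be the closure of the set of irreducible nodal
curves of geometric genus $h$. The same construction in the family of all
the systems $|nL_m|$ gives the \emph{universal Severi variety}
$\V_{n,h}$. It is projective over $\M$, and its fiber is $V_{n,h}(S_m)$
for all $m$ in a dense Zariski-open subset. By analogy with Harris'
theorem on plane curves \cite{harris}, Dedieu proposed the following.

\begin{conj}\label{severi}
For every $\varepsilon>0$ there is an $n_0$ such that $\V_{n,h}$ is
irreducible whenever $n\geqslant n_0$ and
$\varepsilon\,p_a(n)\leqslant h\leqslant p_a(n)$.
\end{conj}

Irreducibility results have been obtained by Ciliberto and Dedieu
\cite{cd}, and by Bruno and Lelli-Chiesa \cite{bl}. They concern the
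primitive system $n=1$, whereas large values of $n$ are needed here.

\para{Results.}
We prove \cite[Theorem 3]{dedieu}, with an explicit range for $k$.

\begin{theorem}\label{main}
Let $g,l\geqslant 2$. Assume that, for generic $m\in\M$, the surface $S_m$
has a dominant self-rational map of algebraic degree $l$. Then
$\V_{kl,p_a(k)}$ has at least two irreducible components for every
$k\geqslant\max(6,2l)$.
\end{theorem}

\begin{corol}\label{cor}
If conjecture~\ref{severi} holds, then so does conjecture~\ref{endom}.
\end{corol}

The proof consists in counting the components of a curve. The divisors
$\varphi_*C$, for $C\in|kL|$, fill up an irreducible component of
$V_{kl,p_a(k)}(S)$, boundary included, and each of them has at most $k$
non-rational components (section~\ref{link}). But $V_{kl,p_a(k)}(S)$ also
contains unions of $kl$ smooth members of $|L|$ (section~\ref{nodal}).

The component $\varphi_*|kL|$ is due to Dedieu, and so is the use of
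incidence varieties and of a Stein factorization. He obtains a second
component by applying $\varphi$ to curves with one node and smoothing
another node of the image. He then tells the two apart by the class of the
cycle of nodes in $\mathrm{CH}_0(S)$, which is constant on the first and
varies on the second. This requires control of the images of singular
curves with prescribed nodes, and it rests on Mumford's theorem
\cite{mumford} that the points of $S$ are not all rationally equivalent.
The existence of nodal curves is drawn from Chen's theorem \cite{chen}.

Our contribution is to replace all of this by the count above. No
$0$-cycle appears, the second component is found without reference to
$\varphi$, and the curves we start from are provided by Bertini's theorem.
Smoothing a union of hyperplane sections is Severi's classical method for
unions of lines \cite[Anhang F]{sev}. The smoothing criterion on $K3$
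surfaces is Tannenbaum's \cite{tannenbaum}; see also \cite[\S 2]{cfgk}.
We prove the case that we need. The numerical results of
\cite[\S 3]{dedieu} are independent of theorem~\ref{main}, and are not
discussed here.

\section{Nodal curves and polygons on $K3$ surfaces}\label{nodal}

Call \emph{$n$-gon} a nodal curve $D_1+\cdots+D_n$, where the $D_i$ are
smooth members of $|L|$. In this section we assume that $\Pic(S)=\Z L$.

We use two classical results of Saint-Donat \cite{sd}: on a $K3$ surface,
a complete linear system has no base point outside its fixed components,
and the $n$-th power of an ample line bundle is very ample for
$n\geqslant 3$. The members of $|L|$ are integral and move, so $|L|$ has
no base point. By Bertini's theorem, $n$-gons exist for every $n$.

Let $D\in|nL|$ be a nodal curve, and let $(D_t)_{t\in B}$ be the curves in
a small analytic neighbourhood $B$ of $D$ in $|nL|$. Since
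$\H^1(S,\O_S)=0$ and $K_S=0$, the tangent space to $B$ at $D$ is
$$ \H^0(D,\O_D(D))=\H^0(D,\omega_D). $$
By the Morse lemma with parameters, near a node $x$ of $D$ the equation of
$D_t$ can be written
$$ uv+a_x(t)=0. $$
The holomorphic function $a_x$ is the critical value of the local
equation, so its differential at $D$ is the evaluation $s\mapsto s(x)$.
The curve $D_t$ has one node near each $x$ such that $a_x(t)=0$, and no
other singular point.

\begin{lem}\label{indep}
Let $N$ be a set of $\delta$ nodes of $D$ such that $D\setminus N$ is
connected. Then the differentials at $D$ of the functions $a_x$, $x\in N$,
are linearly independent.
\end{lem}

\begin{pf}
Let $D'$ be the normalization of $D$ at the points of $N$. It is a
connected nodal curve of arithmetic genus $p_a(n)-\delta$. A section of
$\omega_D$ vanishes at a node if and only if it has no residue there, that
is, if and only if it is a regular form on both branches. The common
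kernel of our differentials is therefore $\H^0(D',\omega_{D'})$. It has
dimension $p_a(n)-\delta$, hence codimension $\delta$.
\end{pf}

\begin{prop}\label{polygons}
(i) For $0\leqslant h\leqslant p_a(n)$, one has
$\dim V_{n,h}(S)\leqslant h$.\\
(ii) If $n\geqslant 3$ and $ng<h\leqslant p_a(n)$, then every $n$-gon
belongs to $V_{n,h}(S)$.
\end{prop}

\begin{pf}
Put $\delta=p_a(n)-h$.

\emph{(i)} Let $D$ be an irreducible nodal curve with $\delta$ nodes. The
nearby curves with $\delta$ nodes satisfy the $\delta$ equations $a_x=0$,
which are independent by lemma~\ref{indep}.

\emph{(ii)} An $n$-gon $D=D_1+\cdots+D_n$ has $n(n-1)(g-1)$ nodes. Choose
one node $y_i\in D_i\cap D_{i+1}$ for each $i\in\Z/n\Z$. The number of
remaining nodes is
$$ n(n-1)(g-1)-n=p_a(n)-(ng+1)\geqslant\delta, $$
and we let $N$ consist of $\delta$ of them. A cycle stays connected when
one edge is removed, so $D\setminus(N\cup\{y\})$ is connected for every
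node $y\notin N$. By lemma~\ref{indep}, the germ $\{a_x=0,\ x\in N\}$ is
smooth, and no $a_y$ with $y\notin N$ vanishes identically on it. Hence
$D$ is the limit of a sequence of nodal curves $D_t$ which have exactly
$\delta$ nodes and are smooth in a fixed neighbourhood of the $y_i$.

Suppose that infinitely many of them split as $A_t+A'_t$, with $A_t$ and
$A'_t$ effective and non-zero. The systems $|jL|$, $0<j<n$, are compact,
so along a subsequence these decompositions converge to a decomposition
$D=A+A'$. For some $i$ we have $D_i\subset A$ and $D_{i+1}\subset A'$.
Then $A$ and $A'$ meet transversally at $y_i$, so $A_t$ and $A'_t$ meet
near $y_i$, where $D_t$ is smooth. This is absurd. Thus almost all the
curves of the sequence are irreducible, of geometric genus $h$.
\end{pf}

\section{From conjecture~\ref{severi} to conjecture~\ref{endom}}\label{link}

We first describe the component attached to a self-rational map (compare
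\cite[Proposition 2.1]{dedieu}). Point (i) is what gives access to all of
its members, and not only to the general one.

\begin{prop}\label{action}
Assume that $\Pic(S)=\Z L$, and let $\varphi:S\dashrightarrow S$ be
dominant, of algebraic degree $l$. Let $k\geqslant 6$ and $h=p_a(k)$.\\
(i) The map $C\mapsto\varphi_*C$ is a finite morphism $|kL|\to|klL|$.\\
(ii) Its image $W$ is an irreducible component of $V_{kl,h}(S)$.
\end{prop}

\begin{pf}
\emph{(i)} We have $\varphi_*C\cdot L=C\cdot\varphi^*L=klL^2$, so
$\varphi_*C\in|klL|$. Let $\Nm$ be the norm of the extension of function
fields defined by $\varphi$, and let $d$ be the degree of this extension.
For every non-zero rational function $f$ one has
$\varphi_*\dv(f)=\dv(\Nm f)$ \cite[Proposition 1.4]{fulton}. Fixing
$C_0\in|kL|$, we see that our map is induced by
$$ \Nm:\H^0(S,\O_S(C_0))\longrightarrow\H^0(S,\O_S(\varphi_*C_0)). $$
As $\Nm f$ is the determinant of multiplication by $f$, this is a
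homogeneous polynomial map of degree $d\geqslant 1$ which vanishes only at
$0$. It therefore defines a finite morphism of projective spaces.

\emph{(ii)} By (i), $W$ is closed and irreducible of dimension $h$. In
view of proposition~\ref{polygons}~(i), it suffices to show that
$\varphi_*C$ is irreducible and nodal, of geometric genus $h$, for general
$C\in|kL|$.

Let $U\subset S$ be the complement of the finite set over which $\tau$ is
not an isomorphism, and let $\omega$ be a non-zero holomorphic $2$-form on
$S$. The form $\varphi^*\omega$ extends from $U$ to $S$, so it is a
non-zero multiple of $\omega$. Hence $\varphi:U\to S$ is \'etale. For
$r=2,3$, it follows that
$$ X_r=\{(x_1,\ldots,x_r)\in U^r \mbox{ pairwise distinct s.t. }
\varphi(x_1)=\cdots=\varphi(x_r)\} $$
is \'etale over $S$, and so is a smooth surface (possibly empty or
disconnected). Since $kL=3L+(k-3)L$ is a sum of two very ample classes,
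any three distinct points impose independent conditions on $|kL|$. Thus
$$ J_r=\{(C,(x_1,\ldots,x_r))\in|kL|\times X_r \mbox{ s.t. }
x_1,\ldots,x_r\in C\} $$
is a projective bundle over $X_r$, smooth of pure dimension $h+2-r$.

A general $C\in|kL|$ is smooth, irreducible of genus $h$, and contained in
$U$, so $\varphi_{|C}$ is an immersion. The fiber of $J_3$ over $C$ is
empty, because $\dim J_3<h$. The fiber of $J_2$ is finite and reduced, by
generic smoothness. So $\varphi_{|C}$ identifies finitely many pairs of
points, and no triple. At such a pair, the local isomorphism $X_2\to S$
carries the fiber of $J_2$ to the scheme-theoretic intersection of the two
branches of $\varphi(C)$. These branches are therefore transverse. Hence
$\varphi_*C=\varphi(C)$ is a nodal curve with normalization $C$.
\end{pf}

We can now state the result in the form in which we prove it. Notice that
the self-rational maps are not required to vary algebraically with $m$.

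\begin{theo}\label{precise}
Let $g,l\geqslant 2$ and $k\geqslant\max(6,2l)$. Then $\V_{kl,p_a(k)}$ is
not empty. If it is irreducible, there is a dense Zariski-open subset
$\M_l\subset\M$ such that no surface $S_m$ with $m\in\M_l$ and
$\Pic(S_m)=\Z L_m$ has a dominant self-rational map of algebraic
degree~$l$.
\end{theo}

The two lemmas below say that $W$ contains no polygon, whereas
irreducibility would force every component to contain one.

\begin{lem}\label{count}
In the situation of proposition~\ref{action}, if $l\geqslant 2$, then $W$
contains no $kl$-gon.
\end{lem}

\begin{pf}
Any $C\in|kL|$ has at most $k$ irreducible components, since
$\Pic(S)=\Z L$. The components of $\tau^*C$ are their proper transforms,
together with exceptional curves, which are rational. So $\varphi_*C$ has
at most $k$ non-rational components. A $kl$-gon has $kl>k$ of them.
\end{pf}

\begin{lem}\label{every}
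Let $n\geqslant 3$ and $ng<h\leqslant p_a(n)$. If $\V_{n,h}$ is
irreducible, then for all $m$ in a dense Zariski-open subset of $\M$,
every irreducible component of $V_{n,h}(S_m)$ contains an $n$-gon.
\end{lem}

\begin{pf}
Let $\rho:Y\to\V_{n,h}$ be a desingularization. After shrinking $\M$, we
may assume that the fibers of $\V_{n,h}$ are the $V_{n,h}(S_m)$, and that
the proper morphism $Y\to\M$ is smooth. Consider its Stein factorization
$$ Y\overset{q}{\longrightarrow}\M'\longrightarrow\M. $$
The variety $\M'$ is irreducible and finite over $\M$. The fibers of $q$
are the connected components of the smooth varieties $Y_m$, so they are
irreducible.

The set $T\subset Y$ of points which $\rho$ sends to an $n$-gon is
constructible, and it dominates $\M$ by proposition~\ref{polygons}~(ii).
Since $\M'$ is irreducible of the same dimension as $\M$, the set $q(T)$
contains a dense open subset of $\M'$. The complement of this open subset
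maps onto a proper closed subset of $\M$, which we remove. Now every fiber
of $q$ meets $T$. This proves the lemma, because each irreducible
component of $V_{n,h}(S_m)=\rho(Y_m)$ is the image of a fiber of $q$.
\end{pf}

\begin{pf}[Proof of theorem~\ref{precise}.]
Put $n=kl$ and $h=p_a(k)\leqslant p_a(n)$. Since $k\geqslant 2l$ and
$g\geqslant 2$, we have
$$ h>k^2(g-1)\geqslant 2kl(g-1)\geqslant ng. $$
So $\V_{n,h}$ is not empty, by proposition~\ref{polygons}~(ii). Assume
that it is irreducible, and let $\M_l$ be the open set of
lemma~\ref{every}. Let $m\in\M_l$ with $\Pic(S_m)=\Z L_m$. By
proposition~\ref{action} and lemma~\ref{count}, a dominant self-rational
map of $S_m$ of algebraic degree $l$ would give a component of
$V_{n,h}(S_m)$ without any $n$-gon. This contradicts the choice of $\M_l$.
\end{pf}

\begin{pf}[Proof of theorem~\ref{main} and corollary~\ref{cor}.]
A generic $m$ lies in any given dense open subset of $\M$, and satisfies
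$\Pic(S_m)=\Z L_m$. Under the hypothesis of theorem~\ref{main}, the
variety $\V_{kl,p_a(k)}$ is thus neither empty nor irreducible, by
theorem~\ref{precise}.

Now assume conjecture~\ref{severi}, and let $l\geqslant 2$. As
$p_a(k)\geqslant p_a(kl)/l^2$, the variety $\V_{kl,p_a(k)}$ is irreducible
for $k$ large, and theorem~\ref{precise} provides an open set $\M_l$. A
generic $m$ lies in $\bigcap_{l\geqslant 2}\M_l$ and satisfies
$\Pic(S_m)=\Z L_m$, which gives conjecture~\ref{endom}.
\end{pf}

\end{document}
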